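# Counting and weighing WIMPs: direct detection without a halo model, and the LHC connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many target nuclei suffice to measure the masses of several WIMP species when the halo is unknown. The answer need not grow with the number of species. Part 1 sets up the kinematics. Part 2 treats species that share one velocity distribution. Outside an explicit set of measure zero, three targets fix their number and masses even if all couplings, mediators and nuclear form factors are unknown, and two targets can fail. A larger fixed number covers velocity-dependent operators. In Part 3 the interaction is known and the velocity distributions span a space of dimension $r$. Then $2r$ targets are sufficient and in general necessary. Part 4 shows that for a common halo two targets determine even a continuous mass spectrum, and it gives an estimator for discrete spectra that converges at the parametric rate. Finally, the connection with missing $E_T$ measurements is discussed.

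## 1. Introduction: missing $E_T$, recoil spectra and the number of dark matter species

A missing $E_T$ signal at the LHC would reveal a particle that lives long enough to leave the detector. To identify it as dark matter, its mass must be matched to a mass measured in the Galactic halo. The lectures of Ref. [1] describe this program for characterizing dark matter. They also suggest, without a derivation, that direct detection on several nuclei might establish the presence of several WIMP species.

Three unknowns complicate such a measurement:

- the velocity distribution of the halo,
- the interaction between WIMP and nucleus,
- the number of species.

For one species, the halo dependence has been removed. Drees and Shan obtained the mass by matching moments from two targets [2], and Fox, Liu and Weiner mapped one recoil spectrum onto another [3]. Later methods fit a flexible halo [4] or use a two-sample test [5]. In Ref. [6], halo-independent fits were extended to parametrized families of interactions.

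For several species, Refs. [7, 8, 9] carried out numerical studies with Maxwellian halos. The most recent study [10] also varies the interaction and finds that one species can closely imitate two. It keeps the halo fixed. The multi-component version of the halo-independent problem was left for future work in Ref. [5].

Here all three unknowns are allowed at once, and we prove that the spectra still determine the masses. We also find what is gained when the interaction is known. Results 1–4 are uniqueness theorems for exactly measured spectra, while Result 5 includes counting statistics. Throughout, scattering is elastic, the energy resolution is perfect and backgrounds are absent.

## 2. Part 1: Recoil kinematics and endpoints

### 2.1 The event rate

Label the targets by $A=1,\dots,K$, each a single isotope unless stated otherwise. It is convenient to use inverse masses: $a_A=1/m_A$ for nuclei and $x_i=1/m_i$ for WIMPs. We order them as
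$$a_1<\dots<a_K,\qquad x_1<\dots<x_N ,$$
so that index 1 denotes the heaviest. Species of equal mass are counted as one.

A recoil of momentum $q$ requires a WIMP speed of at least $b_A(x)\,q$, where
$$b_A(x)=\tfrac12(a_A+x).$$
The function $b_A$ increases with $x$. For $A<B$,
$$b_B(x)/b_A(x)\ \text{ is strictly decreasing in } x. \tag{1}$$

For cross sections of the usual form $d\sigma/dq\propto 1/v^2$, the time-averaged spectrum is
$$R_A(q)=\sum_{i=1}^N G_{A,i}(q)\,\eta_i\big(b_A(x_i)q\big),\qquad 
\eta_i(v)=\int_{|\mathbf v'|>v}\frac{f_i(\mathbf v')}{|\mathbf v'|}\,d^3v' . \tag{2}$$
Here $f_i$ is the laboratory velocity distribution. The response $G_{A,i}\ge0$ contains the density, couplings, propagators and nuclear form factor.

The only assumption on $f_i$ is that it has a finite maximum speed $V_i$. Thus $\eta_i$ is nonincreasing, positive below $V_i$ and zero above it, with $\int_0^\infty\eta_i\,dv=1$. Conversely, every such function is the halo integral of the speed distribution $-v\,d\eta_i$.

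Target $A$ records $q>q_A$. We call a species *visible* in $A$ if $G_{A,i}\not\equiv0$ and $V_i/b_A(x_i)>q_A$.

Cold collisionless species with the same initial conditions obey the same mass-independent Vlasov equation. A *common halo*, $\eta_i=\eta$, is therefore the natural first case. It may contain any streams or other substructure.

### 2.2 Two facts about endpoints

Functions on $(0,\infty)$ will be identified if they agree almost everywhere. The *top* of a function is the upper end of its essential support, and the zero function has top $0$.

Let $\mathbb F$ be the field of ratios of real-analytic functions on $(0,\infty)$. A nonzero element of $\mathbb F$ has only isolated zeros and poles, so multiplying by it does not change a top.

- **Fact A.** Suppose a finite sum vanishes for $q>q_A$, and the largest top among its terms exceeds $q_A$. Then at least two terms have that top.
- **Fact B.** Functions with distinct positive tops are linearly independent over $\mathbb F$, and hence over $\mathbb R$.

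For Fact A, if only one term had the largest top, it would equal the whole sum just below that point, where it does not vanish identically. Fact B follows by applying Fact A, with $q_A=0$, to a nontrivial linear relation.

Arguments from extreme points of a support are classical in tomography, for instance in determining finite sets from projections [11]. Fact B is what will make our target counts independent of $N$.

## 3. Part 2: WIMP masses with unknown interactions

### 3.1 Three targets

Suppose nothing is known about $G_{A,i}$ except that it is real-analytic for $q>0$. It may differ arbitrarily between species and between targets. This includes spin-independent and spin-dependent scattering, isospin violation, light mediators and unknown analytic form factors.

**Result 1.** *Consider two common-halo models of the form (2), with analytic responses and finitely many species, all visible in all $K$ targets. Suppose their spectra agree above threshold. Let the first model have inverse masses $x_1<\dots<x_N$. The two models have the same masses if either*

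*(a) $K\ge3$ and no pair $i,j>1$ satisfies*
$$\frac{x_i-x_1}{a_1+x_1}=\frac{x_j-x_1}{a_2+x_1}, \tag{3}$$

*or (b) $K\ge N+1$.*

No condition is placed on the number or values of the masses in the second model.

*Proof.* Primes denote the second model. The observed endpoints give $V/b_A(x_1)=V'/b_A(x_1')$ for every $A$. Two targets and (1) then imply $x_1=x_1'$ and $V=V'$.

For each inverse mass $x$ occurring in either model, define
$$D_{A,x}(v)=G_{A,x}\!\left(\frac{v}{b_A(x)}\right)\eta(v)-G'_{A,x}\!\left(\frac{v}{b_A(x)}\right)\eta'(v),$$
where the response of an absent species is zero. Equality of the spectra says
$$\sum_x D_{A,x}\big(b_A(x)q\big)=0\qquad (q>q_A). \tag{4}$$
If $D_{A,x}$ has top $h$, the corresponding term in (4) has top $h/b_A(x)$. Call $x$ *leading* in target $A$ if it maximizes this ratio.

Suppose the two mass sets differ. Let $y$ be the smallest inverse mass that belongs to only one of them. Then $D_{A,y}$ has top $V$, and $y$ is visible. By Fact A, every target has at least two leading masses. Their functions $D_{A,x}$ have different tops, since their values of $b_A(x)$ differ.

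All the $D_{A,x}$ lie in the $\mathbb F$-span of $\eta$ and $\eta'$. By Fact B, this span contains at most two positive tops. It therefore contains exactly two, $V$ and some $U<V$. **The value $U$ is the same for all targets.** Moreover, $\eta$ and $\eta'$ are independent over $\mathbb F$.

This independence gives $D_{A,x_1}\neq0$. Its top cannot be $V$, because $x_1$ would then be the only leading mass. So its top is $U$.

Since $x_1$ has the smallest $b_A$, it is the leading mass with top $U$. The other leading mass, which we call $y_A$, has top $V$. It satisfies $y_A\le y$, since $y$ also has top $V$. Equating the two ratios gives $U/b_A(x_1)=V/b_A(y_A)$, that is,
$$y_A-x_1=\left(\frac VU-1\right)(a_A+x_1). \tag{5}$$
Consequently
$$x_1<y_1<y_2<\dots<y_K\le y .$$
By the choice of $y$, the values $y_1,\dots,y_{K-1}$ belong to both models. The first model thus has at least $K$ species, which contradicts (b). If $K\ge3$, Eq. (5) shows that $y_1$ and $y_2$ satisfy (3), which contradicts (a). ∎

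We note the following.

- Condition (3) defines finitely many hyperplanes in the space of inverse masses. It can be checked on any proposed solution.
- For one species, two targets always suffice. For two species, three always suffice.
- The theorem determines masses only. A density cannot be separated from an unknown cross section.

### 3.2 Two targets can fail

Take two species, with all responses constant and equal, and $\eta(v)\propto(V-v)_+$. Overall normalizations can be absorbed in the responses. Define
$$\lambda=\frac{b_1(x_2)}{b_1(x_1)},\qquad \tilde\lambda=\frac{b_2(x_2)}{b_2(x_1)}<\lambda .$$
In the variable $u=b_A(x_1)q$, the two spectra are $\eta(u)+\eta(\lambda u)$ and $\eta(u)+\eta(\tilde\lambda u)$.

Introduce a spurious species $y$ by $b_2(y)=\lambda b_2(x_1)$, and put $\kappa=b_1(y)/b_1(x_1)>\lambda$. We have $\kappa<\lambda^2$ on the open set of masses where $(a_2+x_1)/(a_1+x_1)<1+\lambda$. For such masses, take
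$$\eta'(v)=\eta(v)-\epsilon\,\eta(\lambda v)-\epsilon\,\eta(\kappa v),\qquad 0<\epsilon<\frac1{\lambda+\kappa}.$$
This function is nonincreasing, so it is an allowed halo. Direct substitution gives
$$\eta'(u)+(1+\epsilon)\eta'(\lambda u)+\epsilon\,\eta'(\kappa u)=\eta(u)+\eta(\lambda u)\qquad (u>V/\lambda^2),$$
$$\eta'(u)+\eta'(\tilde\lambda u)+\epsilon\,\eta'(\lambda u)=\eta(u)+\eta(\tilde\lambda u)\qquad (u>V/\min\{\kappa,\lambda\tilde\lambda\}).$$
Place the thresholds just above these limits. The endpoints of the spurious species, $V/\kappa$ and $V/\lambda$, are then above threshold. Three visible species reproduce the spectra of two exactly, so three targets in Result 1(a) cannot be reduced to two.

### 3.3 Velocity-dependent operators

In the standard nonrelativistic effective theory [12], the unpolarized squared amplitude is linear in $v_\perp^2=v^2-v_{\min}^2$. Each term of (2) is then replaced by $G\eta+\widetilde G\xi$, where
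$$\xi(v)=\int_{|\mathbf v'|>v}\big(|\mathbf v'|^2-v^2\big)\frac{f(\mathbf v')}{|\mathbf v'|}\,d^3v' .$$
We take $G$ and $\widetilde G$ to be unknown, nonnegative and analytic. For a visible species they are not both zero.

**Result 2.** *Allow these operators in the setting of Result 1.*

*(a) Four targets always distinguish one species from several.*

*(b) For any $N$, ten targets determine the masses, unless $(x_1,\dots,x_N)$ lies on one of finitely many algebraic hypersurfaces fixed by the targets.*

*Proof.* Every species still contributes a nonnegative function of $v$ with top $V$. As before, $x_1=x_1'$ and $V=V'$. The differences $D_{A,x}$ now lie in the $\mathbb F$-span of $\eta,\xi,\eta',\xi'$. They have at most four positive tops, the largest being $V$.

Suppose the mass sets differ, and define $y$ as before. Every unshared mass has top $V$, so the only one that can be leading is $y$. Each target therefore supplies an equation
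$$\frac h{\tilde h}=\frac{a_A+x}{a_A+\tilde x}, \tag{6}$$
where $h\neq\tilde h$ are two of the tops, and $x\ne\tilde x$ are each either shared or equal to $y$.

For (a), the only shared mass is $x_1$. Equation (6) then reads $U/V=b_A(x_1)/b_A(y)$ for some top $U<V$. By (1), different targets need different values of $U$. Only three are available.

For (b), draw each equation (6) as an edge between its two tops. Suppose four edges involve only shared masses. Since there are at most four vertices, these edges contain a cycle, possibly of length two. Multiplying around the cycle gives
$$\prod_{A\in\text{cycle}}\left(\frac{a_A+x_{i(A)}}{a_A+x_{j(A)}}\right)^{\pm1}=1 .$$
The linear factors are all different, so this is a nontrivial equation for the $x_i$.

Otherwise at least seven edges involve $y$. Three of them join $V$ to the same top $U<V$, and for these,
$$a_A+x_{i(A)}=(U/V)(a_A+y).$$
The three points $(a_A,x_{i(A)})$ lie on a line of nonzero slope. This is a nontrivial linear equation for three distinct $x_i$. In either case there are only finitely many possible equations. ∎

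The numbers four and ten are not claimed to be optimal. Their significance is that they do not depend on $N$.

## 4. Part 3: Known interactions and several halos

### 4.1 The number of targets is set by the number of halos

Now suppose $G_{A,i}(q)=w_iG_A(q)$, where $G_A$ is known and positive almost everywhere. For isoscalar contact scattering, $w_i=\rho_i\sigma_i/(2m_i\mu_{ip}^2)$. Here $\rho_i$ is the local density, $\sigma_i$ the nucleon cross section and $\mu_{ip}$ the WIMP–nucleon reduced mass. The data are
$$H_A(q)=\frac{R_A(q)}{G_A(q)}=\sum_i w_i\,\eta_i\big(b_A(x_i)q\big). \tag{7}$$

Define the *rank* of a model as the dimension of the real span of its functions $\eta_i$. A common halo has rank one. If every species is divided, in its own proportions, between one halo and one dark disk, the rank is at most two.

**Result 3.** *Suppose two finite models of ranks $r$ and $r'$ give the same spectra (7) above threshold. Then in all but at most $r+r'-1$ targets they agree species by species above threshold.*

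*In particular, $2r$ targets determine the masses among models of rank at most $r$ whose species are visible in every target. For $r=1$ they also determine the ratios $w_i/w_j$. No set of $2r-1$ single-isotope targets suffices for all models of rank at most $r$, even without thresholds.*

*Proof of sufficiency.* The differences $D_x=w_x\eta_x-w'_x\eta'_x$ no longer depend on the target. Let $h(x)$ be the top of $D_x$. By Fact B, $h$ takes at most $r+r'$ positive values.

Suppose that in $k\ge1$ targets some $D_x(b_A(x)q)$ is nonzero above threshold. By Fact A, each of these has two leading masses $z_A<z_A^+$. Equality of their ratios $h/b_A$ gives $h(z_A)<h(z_A^+)$.

Let $x$ be leading in $A$ and $\tilde x$ be leading in $B$, with $A<B$. Then
$$\frac{h(x)}{b_A(x)}\ge\frac{h(\tilde x)}{b_A(\tilde x)},\qquad
\frac{h(\tilde x)}{b_B(\tilde x)}\ge\frac{h(x)}{b_B(x)} .$$
Multiplying these inequalities and using (1) gives $x\le\tilde x$. The second inequality then gives $h(x)\le h(\tilde x)$.

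Numbering the $k$ targets in order, we obtain
$$h(z_1)<h(z_1^+)\le h(z_2)<h(z_2^+)\le\dots\le h(z_k)<h(z_k^+).$$
This chain contains at least $k+1$ distinct values. Hence $k\le r+r'-1$.

If $K\ge r+r'$, at least one target shows agreement species by species, so visible masses must coincide. For common halos, $w_i\eta=w_i'\eta'$ then holds for every $i$ just below $V$. Thus $w_i/w_i'$ is independent of $i$. ∎

This proof also covers natural isotopic mixtures. Use $\sqrt E$ in place of $q$, where $E$ is the recoil energy, and let $b_A(x)$ be the minimum of $\sqrt{M/2}\,(1/M+x)$ over the isotope masses $M$ in target $A$. The isotopes enter with known positive weights, so the contribution of $D_x$ still has top $h(x)/b_A(x)$. Piecewise, $d\ln b_A/dx=1/(1/M+x)$. Therefore (1) holds whenever the isotope ranges of the targets do not overlap.

A related count appears in Ref. [13]. There, $2k$ specially chosen parallel projections are shown to determine a compactly supported sum of $k$ product measures in the plane. Our spectra are instead projections from the points $(-a_A,0)$ of the $(x,v)$ plane. Result 3 is restricted to finitely many masses, but it allows arbitrary targets and thresholds.

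### 4.2 Exact degeneracies with one target fewer

To prove necessity, we need a positivity property related to the determinant formula of Gross and Richards [14]. We give a direct proof. For ordered $a_A$ and $x_i$, and $s>0$, we claim that
$$\Delta_K(a;x;s)\equiv\det\big[(a_A+x_i)^{-s}\big]_{A,i=1}^K=c_K(a;s)\int t^s\,d\nu(t). \tag{8}$$
Here $c_K>0$ is independent of $x$. The measure $\nu$ is independent of $s$, and is finite, positive and nonzero, with compact support in $(0,\infty)$.

For $K=1$, take a point mass at $1/(a_1+x_1)$. For larger $K$, multiply column $i$ by $(a_1+x_i)^s$, so that the first row consists of ones. Subtract adjacent columns and write each difference as an integral. This gives
$$\Delta_K=s^{K-1}\prod_{A>1}(a_A-a_1)\prod_{i}(a_1+x_i)^{-s}
\int_{x_j<y_j<x_{j+1}}\prod_{j}(a_1+y_j)^{s-1}\,
\Delta_{K-1}(a_2,\dots,a_K;y;s+1)\,d^{K-1}y .$$
By induction, the right side is an $x$-independent factor times a positive mixture of $s$-th powers. The bases of these powers lie in a compact subset of $(0,\infty)$. This proves (8).

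Now choose any $K+1$ masses, and let $\nu_i$ be the measure in (8) when $x_i$ is omitted. Expanding a $(K+1)\times(K+1)$ determinant with a repeated row gives
$$\sum_{i=1}^{K+1}(-1)^i(a_A+x_i)^{-s}\int t^s\,d\nu_i(t)=0\qquad\text{for every }A. \tag{9}$$

Set $w_i\eta_i(v)=\nu_i\{t:v_0t>v\}$. These are allowed halos, and the constant $v_0$ can be chosen to keep all speeds below any given bound. Since
$$\int_0^\infty q^{s-1}w_i\eta_i(bq)\,dq=\frac{v_0^s}{s\,b^s}\int t^s\,d\nu_i(t),$$
Eq. (9) says that the odd-numbered and even-numbered species give spectra with equal Mellin transforms. The spectra are therefore equal on all $K$ targets.

For $K=2r-1$, these are two models of rank at most $r$ with no mass in common. This completes Result 3. ∎

## 5. Part 4: Reconstructing the spectrum from two targets

### 5.1 A continuum of masses

Dark sectors may contain towers of states [8]. Keep a known interaction and a common halo, and write
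$$H_A(q)=\int\eta\big(b_A(x)q\big)\,dW(x).$$
Here $W$ is any finite, nonzero, positive measure on a bounded range of $x\ge0$.

**Result 4.** *The complete spectra $H_1$ and $H_2$, without thresholds, determine both $W$ and $\eta$.*

*Proof.* For $s\ge1$,
$$\int_0^\infty q^{s-1}H_A(q)\,dq=\int_0^\infty v^{s-1}\eta(v)\,dv\,\int b_A(x)^{-s}\,dW(x). \tag{10}$$
The halo cancels in the ratio of the two targets. The data therefore give
$$\varrho(s)=\frac{\langle(a_1+x)^{-s}\rangle}{\langle(a_2+x)^{-s}\rangle},$$
where the brackets denote averages over the normalized measure $W$.

This function is analytic on the whole real axis, so the data also determine $\varrho_n=\varrho(-n)$ for $n=1,2,\dots$. Since $a_1<a_2$ and $W$ is positive, $\varrho_n<1$. Expanding $\langle(a_1+x)^n\rangle=\varrho_n\langle(a_2+x)^n\rangle$ yields
$$\langle x^n\rangle=\frac1{1-\varrho_n}\sum_{k=0}^{n-1}\binom nk\big(\varrho_na_2^{\,n-k}-a_1^{\,n-k}\big)\langle x^k\rangle . \tag{11}$$

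This recursion fixes all moments, and they determine a probability measure on a bounded interval. Equation (10) at $s=1$ fixes the normalization of $W$. It then gives the Mellin transform of $\eta$, and hence $\eta$. ∎

For a single species, solving the ratio for $x$ is the method of Ref. [2].

### 5.2 An estimator with thresholds and finite exposure

Analytic continuation is unsuitable for noisy data. For a discrete spectrum we instead adapt the cross relation of multichannel blind deconvolution [15].

Let the events in target $A$ be Poisson distributed with intensity $\mathcal E\,G_A(q)H_A(q)$ for $q>q_A>0$, where $\mathcal E$ is the exposure. Assume that $G_A$ is bounded above and away from zero between the threshold and the endpoint. Define
$$J_A(q)=\int_q^\infty H_A(k)\frac{dk}k=\sum_iw_i\,\zeta\big(b_A(x_i)q\big),\qquad \zeta(v)=\int_v^\infty\eta(t)\frac{dt}t .$$
For $q\ge q_A$, an unbiased estimate of $J_A$ is
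$$\widehat J_A(q)=\sum_{\text{events }k>q}\frac1{\mathcal E\,k\,G_A(k)} .$$

A trial spectrum $\theta$ consists of inverse masses $z_1<\dots<z_N$ in $[x_-,x_+]$ and positive fractions $u_j$ summing to one. Let $\theta$ range over a compact set $\Theta$ of such spectra. We assume that $\Theta$ contains the true value $\theta_0$, for which $z_j=x_j$ and $u_j\propto w_j$. Put
$$C_\theta(p)=\sum_ju_j\Big[J_1\big(b_2(z_j)p\big)-J_2\big(b_1(z_j)p\big)\Big]. \tag{12}$$
This uses only recoils above threshold when
$$p>p_0\equiv\max\{q_1/b_2(x_-),\ q_2/b_1(x_-)\}.$$

Inserting the expression for $J_A$ gives a double sum over $i$ and $j$. At $\theta_0$ its summand is antisymmetric, so **$C_{\theta_0}=0$ for every halo**. Let $\widehat C_\theta$ be (12) with $\widehat J_A$ in place of $J_A$, and let $\widehat\theta$ minimize
$$\|\widehat C_\theta\|^2=\int_{p_0}^\infty \widehat C_\theta(p)^2\,\frac{dp}{p}.$$

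**Result 5.** *Suppose the thresholds are low enough that $V>p_0\,b_1(x_1)\,b_2(x_+)$. Then*
$$\mathbb E\,|\widehat\theta-\theta_0|^2\le\frac{8(I_1+I_2)}{\gamma^2\,\mathcal E},\qquad
I_A=\int_{q_A}^\infty\frac{H_A(k)\ln(k/q_A)}{k^2G_A(k)}\,dk . \tag{13}$$
*The constant $\gamma>0$ depends on the true model, the targets and $\Theta$, but not on $\mathcal E$.*

*Proof.* We first establish an injectivity property. For finitely many distinct $z_j\in[x_-,x_+]$, consider
$$L(p)=\sum_j\left(\alpha_j+\beta_j\frac{\partial}{\partial z_j}\right)\Big[J_1\big(b_2(z_j)p\big)-J_2\big(b_1(z_j)p\big)\Big],$$
with $\alpha_j=0$ if $z_j=x_1$. We claim that $L=0$ for $p>p_0$ forces all coefficients to vanish.

Otherwise, let $z$ be the smallest point with $(\alpha,\beta)\neq(0,0)$. The smallest coefficients of $p$ in the arguments of $\zeta$ are
$$P=b_1(x_1)b_2(z)\ \text{ in the $J_1$ terms},\qquad \widetilde P=b_2(x_1)b_1(z)\ \text{ in the $J_2$ terms}.$$
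By hypothesis, $V/\min(P,\widetilde P)>p_0$. There are two cases.

- If $z\ne x_1$, then $P\neq\widetilde P$ by (1). Just below $p=V/\min(P,\widetilde P)$ only one term survives. It gives $\alpha\zeta+c\beta v\,d\zeta/dv=0$ on an interval ending at $V$, with $c>0$. Its only solution with $\zeta(V)=0$ is zero, whereas $\zeta>0$ there.
- If $z=x_1$, then $\alpha=0$ and $P=\widetilde P$. The surviving terms are $w_1\beta\,[(a_2+x_1)^{-1}-(a_1+x_1)^{-1}]\,v\,d\zeta/dv$. This is nonzero, since $v\,d\zeta/dv=-\eta$.

Both cases are contradictory, which proves the claim.

Subtracting a multiple of $C_{\theta_0}=0$ removes the undifferentiated term at $x_1$ from either $C_\theta$ or a directional derivative at $\theta_0$. The claim, together with $\sum_j u_j=1$, then shows two things. First, $C_\theta=0$ only at $\theta_0$. Second, the derivative of $\theta\mapsto C_\theta$ at $\theta_0$ is injective.

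This map is continuously differentiable in our norm, because $J_A$ is Lipschitz in $\ln q$ above threshold and vanishes beyond its endpoint. Compactness of $\Theta$ now gives a $\gamma>0$ such that
$$\|C_\theta\|\ge\gamma\,|\theta-\theta_0|\qquad(\theta\in\Theta).$$

Next let $\delta_A^2=\int_{q_A}^\infty(\widehat J_A-J_A)^2\,dq/q$. The Poisson variance formula gives $\mathbb E\,\delta_A^2=I_A/\mathcal E$. Since $dp/p$ is invariant under rescaling and the fractions sum to one,
$$\|\widehat C_\theta-C_\theta\|\le\delta_1+\delta_2\qquad\text{for every }\theta .$$
Therefore
$$\gamma|\widehat\theta-\theta_0|\le\|\widehat C_{\widehat\theta}\|+\delta_1+\delta_2\le\|\widehat C_{\theta_0}\|+\delta_1+\delta_2\le2(\delta_1+\delta_2).$$
Squaring and taking expectations proves (13). ∎

We remark that:

- The estimator involves no binning and no halo fit. For fixed trial masses, the function to be minimized is quadratic in the fractions.
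- For $N\ge2$, the $\mathcal E^{-1/2}$ rate cannot be improved. Even with a known halo, the Fisher information on the fractions is only of order $\mathcal E$.
- The number of species can also be estimated. Fix a compact trial set for each number, and choose the smallest number whose minimum $\|\widehat C_\theta\|$ is below $\mathcal E^{-1/4}$, in fixed units. For numbers below $N$, the claim above and compactness keep $\|C_\theta\|$ away from zero. Markov's inequality then gives an error probability $O(\mathcal E^{-1/2})$.

### 5.3 The LHC connection

Result 1 supplies halo masses that can be compared with a mass inferred from missing $E_T$ events. The comparison does not require the collider model to predict a nuclear cross section.

If collider data also determine the interactions, as studied for a neutralino in Ref. [16], Results 3 and 5 give the relative local densities of the species in a common halo. In the threshold-free limit, Result 4 gives their absolute densities. One can then test whether the particle made at the LHC accounts for all of the local dark matter, or only part of it.

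## 6. Conclusions

The expectation of Ref. [1], that several nuclei can resolve several WIMP species, holds with a number of nuclei that is independent of the number of species.

For a common halo and generic masses, three targets suffice without knowledge of the halo, the couplings or the form factors, provided the cross sections have the usual $1/v^2$ dependence. Two do not suffice in general. A larger fixed number covers the velocity-dependent effective operators. With a known interaction the sharp count is $2r$, where $r$ is the number of linearly independent speed distributions. For $r=1$, an explicit estimator attains the parametric rate.

These results have definite limits. Results 1 and 2 require single-isotope targets in which every species is visible. They use the sparsely populated ends of the spectra and come with no stability estimate. The constant $\gamma$ in Result 5 becomes small when masses are close together or far above the nuclear masses. In particular, nothing here changes the finding of Ref. [10] that planned exposures are unlikely to separate species that are all heavier than about 30 GeV. What has been shown is that, under the stated conditions, ignorance of the halo and of the interaction creates no exact degeneracy in the masses.

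## References

1. H. Baer, *TASI 2008 lectures on Collider Signals II: missing $E_T$ signatures and dark matter connection* (2009).
2. M. Drees and C.-L. Shan, JCAP **06** (2008) 012, arXiv:0803.4477.
3. P. J. Fox, J. Liu and N. Weiner, Phys. Rev. **D 83** (2011) 103514, arXiv:1011.1915.
4. B. J. Kavanagh and A. M. Green, arXiv:1303.6868.
5. J. Herrero-García, Y. Müller and T. Schwetz, arXiv:1908.07037.
6. J. F. Cherry, M. T. Frandsen and I. M. Shoemaker, arXiv:1405.1420; F. Kahlhoefer and S. Wild, arXiv:1607.04418.
7. S. Profumo, K. Sigurdson and L. Ubaldi, JCAP **12** (2009) 016.
8. K. R. Dienes, J. Kumar and B. Thomas, arXiv:1208.0336.
9. J. Herrero-Garcia, A. Scaffidi, M. White and A. G. Williams, arXiv:1709.01945.
10. C. E. Yaguna, *Can the ultimate direct detection experiments reveal multiple dark matter species?*, arXiv:2611.40076.
11. A. Rényi, Acta Math. Acad. Sci. Hungar. **3** (1952) 131; A. Heppes, *ibid.* **7** (1956) 403.
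12. A. L. Fitzpatrick, W. Haxton, E. Katz, N. Lubbers and Y. Xu, JCAP **02** (2013) 004.
13. R. A. Vandermeulen, *The Silhouette Operator: Identifiability of Low-Rank Measures from One-Dimensional Projections*, arXiv:2610.09687.
14. K. I. Gross and D. St. P. Richards, J. Approx. Theory **59** (1989) 224.
15. G. Xu, H. Liu, L. Tong and T. Kailath, IEEE Trans. Signal Process. **43** (1995) 2982.
16. E. A. Baltz, M. Battaglia, M. E. Peskin and T. Wizansky, Phys. Rev. **D 74** (2006) 103521.
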